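# The variational principle of hardening elastoplasticity for rough loads: exact threshold and optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stefanelli characterized the absolutely continuous solutions of $\partial\psi(y')+Ay\ni\ell$ as the zeros of a non-coercive functional, and proved weak-star convergence of discretizations for Lipschitz loads. We extend the principle to all continuous loads in the atomic space $U^2$, with no interior condition on the elastic domain. The extended functional is coercive in 2-variation and attains the minimum $0$. The problem is solvable for all loads with modulus of continuity $\omega$, in every model considered, if and only if $\int_0^1\omega(t)t^{-3/2}dt<\infty$. On arbitrary partitions of mesh $\tau$, the $\theta$-scheme has error $O(\int_0^\tau\omega(t)t^{-3/2}dt)$ for such loads, and error $O(\tau^{s-1/2})$ for $H^s$ loads with $1/2<s<3/2$. No deterministic method using the same number of load evaluations has a better worst-case order, even for the von Mises model.

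## 1. Introduction

Let $Y$ be a real reflexive Banach space, and write $|\cdot|$ for the norms of $Y$ and $Y^*$. Let $A:Y\to Y^*$ be bounded, linear, symmetric and nonnegative, and put
$$\|v\|_A^2=\langle Av,v\rangle,\qquad \phi(v)=\tfrac12\|v\|_A^2 .$$
Let $\psi:Y\to[0,\infty]$ be convex, lower semicontinuous and positively 1-homogeneous, with $\psi(0)=0$. It is the support function of $K=\partial\psi(0)$, and its domain $C$ is a convex cone. We have $\sigma\in\partial\psi(e)$ if and only if $\sigma\in K$ and $\langle\sigma,e\rangle=\psi(e)$.

Quasistatic elastoplasticity with linear hardening takes the form
$$\partial\psi(y')+Ay\ni\ell\ \text{ on }(0,T),\qquad y(0)=y_0. \tag{1}$$
We always assume $\ell(0)-Ay_0\in K$ and, for some $\alpha>0$,

**(H1)** $\|v\|_A^2\ge\alpha|v|^2$ for all $v\in C$.

Some statements use the stronger condition

**(H2)** $\|v\|_A^2\ge\alpha|v|^2$ for all $v\in C-C$.

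Kinematic and combined hardening satisfy (H2). Isotropic hardening satisfies (H1) [St1, §2.4].

### Previous results

*The variational principle.* Stefanelli [St1, Theorem 3.1] proved that $y\in W^{1,1}(0,T;Y)$ with $y(0)=y_0$ solves (1) if and only if the nonnegative functional
$$\int_0^T\big(\psi(y')+\psi^*(\ell-Ay)-\langle\ell-Ay,y'\rangle\big)\,dt \tag{2}$$
vanishes. He noted that (2) is in general not coercive. For Lipschitz loads and under (H2), he derived weak-star convergence of time and space-time discretizations [St1, Theorems 6.5 and 7.1]. The later versions [St2] and [GV] of this Brezis–Ekeland–Nayroles principle work with trajectories of bounded variation.

*Loads of unbounded variation.* The theory of the play operator and of sweeping processes treats continuous loads under interior-point conditions on $K$; see [Kr] and, recently, [GKV]. In elastoplasticity $K$ has empty interior in $Y^*$.

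The closest result without an interior condition is Savaré's theory of parabolic variational inequalities [Sa]. Transferred to (1) in the Hilbert case, it gives weak solutions for $\ell\in W^{1,1}+B^{1/2}_{2,1}$, fractional time regularity, and error estimates for the uniform-step Euler scheme. I cite [Sa] from memory, and no proof below depends on it.

*Convergence and rates.* For implicit Euler on arbitrary partitions, the error is $O(\tau^{1/2})$ for Lipschitz or $H^1$ loads [MT, NSV], and $O(\tau)$ if $\ell'\in BV$ [NSV]; see also [Ba, XC]. For $\theta<1$, the order $1/2$ for Lipschitz loads is asserted in [St1], while the higher orders in [AC] assume extra regularity of the solution. Convergence without a rate, for absolutely continuous loads, is treated in [HR, MRS].

### What is new

To my knowledge, the following results are new.

1. The variational principle holds, with coercivity and attainment, for all continuous $U^2$ loads and under (H1) alone (Theorem 1).
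2. The $\theta$-scheme satisfies error bounds on arbitrary partitions, from this class of loads up to first order. They require no regularity of the solution (Theorem 2).
3. Space-time approximations converge strongly and uniformly for these loads (Theorem 3).
4. The condition $\int_0^1\omega(t)t^{-3/2}dt<\infty$ is necessary, and the modulus and Sobolev rates are optimal among all deterministic sampling methods (Theorem 4).

In view of [Sa], I claim no novelty under (H2) for bare existence with Besov loads or their time changes, for the $H^s$ regularity obtained in Section 6, or for upper bounds for the uniform-step Euler scheme.

## 2. Statements

### Loads and trajectories

For a compact interval $I$, let
$$[v]_{p,I}=\sup\Big(\sum_i|v(t_i)-v(t_{i-1})|^p\Big)^{1/p},\qquad \operatorname{Var}_\psi(v;I)=\sup\sum_i\psi\big(v(t_i)-v(t_{i-1})\big),$$
with suprema over partitions of $I$. Let $\mathcal V$ be the space of continuous $v:[0,T]\to Y$ with finite 2-variation.

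A *step function* on $I$ is a finite sum $a=\sum_j\xi_j\mathbf 1_{J_j}$, where $\xi_j\in Y^*$ and the $J_j$ are disjoint intervals, possibly points, covering $I$. Its *cost* is $(\sum_j|\xi_j|^2)^{1/2}$. Define
$$\|f\|_{U(I)}=\inf\Big\{\sum_k\operatorname{cost}(a_k): f=\sum_{k=1}^\infty a_k\text{ on }I\Big\},\qquad N(f;I)=\inf_{\xi\in Y^*}\|f-\xi\|_{U(I)} .$$
Up to endpoint conventions, this is the $U^2$ norm of Koch and Tataru. Its pairing with 2-variation is an endpoint form of Young integration; see [HHK].

Let $\mathcal U$ be the space of continuous $\ell:[0,T]\to Y^*$ with $\|\ell\|_{U([0,T])}<\infty$. For a partition $P$ with cells $I_i=[t_{i-1},t_i]$ and mesh $\tau=|P|$, put
$$Q(\ell,P)=\Big(\sum_iN(\ell;I_i)^2\Big)^{1/2}.$$

A *modulus* is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. We say that $\ell$ has modulus $\omega$ if $|\ell(t)-\ell(r)|\le\omega(|t-r|)$, and we set
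$$\Omega(\delta)=\int_0^\delta\omega(t)\,t^{-3/2}\,dt .$$
We write $H^s$ for the Sobolev–Slobodeckij space $W^{s,2}$.

By Lemma 6 below, $\mathcal U$ contains all continuous loads of finite $p$-variation with $p<2$, all $H^s$ loads with $s>1/2$, and all loads having a modulus with $\Omega(1)<\infty$.

### The variational principle

Let $\ell\in\mathcal U$. Call $v\in\mathcal V$ *admissible* if $v(0)=y_0$ and $\ell(t)-Av(t)\in K$ for all $t$. By Lemma 5, the Riemann–Stieltjes integral $\int\langle\ell,dv\rangle$ exists. We define
$$\int_r^t\langle\ell-Av,dv\rangle:=\int_r^t\langle\ell,dv\rangle-\phi(v(t))+\phi(v(r)),$$
which is the limit of the trapezoidal sums.

A *solution* of (1) is an admissible $y$ for which $\sigma=\ell-Ay$ satisfies the integrated normality rule
$$\int_r^t\langle\sigma,dy\rangle\ge\langle z,y(t)-y(r)\rangle\qquad(z\in K,\ 0\le r<t\le T). \tag{3}$$
For admissible $v$, put
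$$D(v;I)=\operatorname{Var}_\psi(v;I)-\int_I\langle\ell-Av,dv\rangle,\qquad \mathcal F(v)=D(v;[0,T]).$$
Put $\mathcal F=\infty$ on the rest of $\mathcal V$.

For $v\in W^{1,1}$, Jensen's inequality and Fatou's lemma give $\operatorname{Var}_\psi(v;I)=\int_I\psi(v')$. Hence $\mathcal F$ extends (2).

**Theorem 1.** *Let $\ell\in\mathcal U$.*

*(a) $\mathcal F$ attains its minimum on $\mathcal V$. The minimum is $0$, and the minimizers are exactly the solutions.*

*(b) For every $v\in\mathcal V$ and every compact interval $I\subset[0,T]$,*
$$[v]_{2,I}\le\big(2\mathcal F(v)/\alpha\big)^{1/2}+6N(\ell;I)/\alpha .$$

*(c) If $y$ is a solution, then $\max_t\phi(v(t)-y(t))\le\mathcal F(v)$ for all $v\in\mathcal V$. In particular $Ay$ is unique, and under (H2) so is $y$.*

By (b) and Lemma 6, solutions inherit from the load finite $p$-variation for $p<2$, Hölder continuity of exponent in $(1/2,1]$, and absolute continuity. For $\ell\in W^{1,1}$ they are therefore the classical solutions.

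### Discretization

Given $P$, the $\theta$-scheme is
$$y^0=y_0,\qquad \sigma^i:=b^i-A\big(\theta y^i+(1-\theta)y^{i-1}\big)\in\partial\psi(y^i-y^{i-1}). \tag{4}$$
We allow two choices of the discrete load:

- *averaged:* $b^i=\theta\ell(t_i)+(1-\theta)\ell(t_{i-1})$, with $\theta\in[1/2,1]$;
- *sampled*, as in [St1]: $b^i=\ell(\theta t_i+(1-\theta)t_{i-1})$, with $\theta\in(1/2,1]$.

Each step is solvable, because it amounts to minimizing the convex, lower semicontinuous, coercive function
$$e\mapsto\theta\phi(e)-\langle b^i-Ay^{i-1},e\rangle+\psi(e).$$
Let $y_P$ be the piecewise affine interpolant of any solution of (4).

**Theorem 2.** *Let $\ell\in\mathcal U$, let $y$ be a solution, and let $P$ be any partition. Put $\operatorname{err}=\sqrt\alpha\,\max_t\|y(t)-y_P(t)\|_A$.*

*(a) $\operatorname{err}\le c\,Q(\ell,P)$, and $Q(\ell,P)\to0$ as $\tau\to0$.*

*(b) If $\ell$ has modulus $\omega$, then $\operatorname{err}\le c\sqrt T\,\Omega(\tau)$.*

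*(c) If $\ell\in H^s$ with $1/2<s\le1$, or with $1<s<3/2$ under (H2), then $\operatorname{err}\le c\,\tau^{s-1/2}\|\ell\|_{H^s}$.*

*(d) If $\ell'\in BV$ and (H2) holds, then $\operatorname{err}\le c\,\tau\,(\|\ell'\|_\infty+\operatorname{Var}\ell')$.*

*The constants depend only on $\theta$, and in (c) and (d) also on $s$ and $T$.*

Under (H2) we have $\alpha\max_t|y(t)-y_P(t)|\le\operatorname{err}$, since $y(t)-y_P(t)\in C-C$.

Next we approximate $\psi$ and the data. A Galerkin space is encoded by setting $\psi_k=\infty$ outside it. Mosco convergence $\psi_k\to\psi$ means two things: $\psi(v)\le\liminf\psi_k(v_k)$ whenever $v_k\rightharpoonup v$, and each $v$ has a recovery sequence $v_k\to v$ with $\psi_k(v_k)\to\psi(v)$.

**Theorem 3.** *Let $(\psi_k,\ell_k,y_{0,k})$ satisfy the standing assumptions with the same $A$ and $\alpha$, and let $\ell_k,\ell\in\mathcal U$. Assume that $\psi_k\to\psi$ in the Mosco sense, $y_{0,k}\to y_0$, $\ell_k(t)\to\ell(t)$ for each $t$, and*
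$$\sup_kQ(\ell_k,P)\to0\quad\text{as }|P|\to0. \tag{5}$$
*Let $y_{k,P_k}$ be computed from the $k$-th data by (4), with fixed $\theta$ and $|P_k|\to0$. Then*
$$\max_t\|y_{k,P_k}(t)-y(t)\|_A\to0 .$$
*If every $\psi_k$ satisfies (H2), the convergence is uniform in the norm of $Y$.*

By Lemmas 5 and 6, condition (5) holds if $\ell_k\to\ell$ in the $U$ norm, or if the $\ell_k$ share a modulus with $\Omega(1)<\infty$. In particular it holds for the uniformly Lipschitz loads of [St1, Theorem 7.1].

**Remark.** The sampled scheme with $\theta=1/2$ has to be excluded. Take $Y=\mathbb R$, $A=1$, $\psi=0$, $y_0=0$, $T=1$, $t_i=i/k$ and $\ell_k(t)=k^{-1}\sin(k\pi t)$. These loads are uniformly Lipschitz and tend to $0$. The scheme gives $y^i=(-1)^{i-1}2i/k$, so $|y^k|=2$. Thus Lemma 6.4 and Theorem 7.1(e) of the arXiv version of [St1] fail for $\theta=1/2$. Theorems 2 and 3 show that averaging the load restores convergence.

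### Sharpness

Consider the model problem
$$T=1,\quad Y=L^2(0,1),\quad A=\mathrm{Id},\quad\psi=\|\cdot\|_{L^1},\quad y_0=0. \tag{6}$$
Section 8 shows that it describes simple shear of a three-dimensional von Mises body with kinematic hardening.

**Theorem 4.** *For problem (6) the following hold.*

*(a) If $\Omega(1)=\infty$, there is a load with modulus $\omega$, Lipschitz on $[0,t]$ for every $t<1$, whose classical solution on $[0,1)$ has no weak limit as $t\uparrow1$.*

*(b) Let $\Omega(1)<\infty$, and let $n\ge1$ times be given. There is a load with modulus $\omega$ that equals the constant function $1$ at time $0$ and at the given times, and whose solution satisfies $|y(1)|\ge c\min\{1,\Omega(1/n)\}$. Here $c>0$ is absolute.*

*(c) For $1/2<s<3/2$ and any $n$ given times, there is a load with $\|\ell\|_{H^s}\le2$ that equals $1$ at time $0$ and at the given times, and whose solution satisfies $|y(1)|\ge c_s\,n^{-(s-1/2)}$, with $c_s>0$.*

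Part (a) rules out any notion of continuous solution that agrees with the classical one while the load is Lipschitz. It applies to $\omega(t)=\sqrt t$, so Theorem 1 fails for $1/2$-Hölder loads and for loads of finite 2-variation.

The load $\ell\equiv1$ has the solution $y\equiv0$. A deterministic algorithm using $n$ load evaluations, even adaptively chosen ones, cannot distinguish it from a suitable load in (b) or (c). Hence the rates in Theorem 2(b) and (c) are optimal.

## 3. The class of loads

Clearly $\sup_I|f|\le\|f\|_{U(I)}$, and $N(\cdot\,;I)$ is a seminorm that increases with $I$. If $\xi$ lies in the convex hull of $f(I)$, then $|\xi-\xi'|\le\|f-\xi'\|_{U(I)}$ for every $\xi'$. Hence, for such $\xi$,
$$\|f-\xi\|_{U(I)}\le2N(f;I). \tag{7}$$
In particular $\operatorname{osc}_If\le2N(f;I)$.

**Lemma 5.** *Let $\|f\|_{U(I)}<\infty$.*

*(a) $Q(f,P)\le\sqrt2\,N(f;I)$ for every partition $P$ of $I$.*

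*(b) For $r_1\le\dots\le r_n$ in $I$ and $v_0,\dots,v_n\in Y$,*
$$\Big|\sum_i\langle f(r_i),v_i-v_{i-1}\rangle\Big|\le\|f\|_{U(I)}[v]_2,$$
*where $[v]_2$ is the 2-variation of the sequence. For $v\in\mathcal V$, the Riemann–Stieltjes integral exists and $|\int_I\langle f,dv\rangle|\le\|f\|_{U(I)}[v]_{2,I}$.*

*(c) If $\ell\in\mathcal U$, then $Q(\ell,P)\to0$ as $|P|\to0$. Consequently $\nu(\delta):=\sup_{|I|\le\delta}N(\ell;I)\to0$ as $\delta\to0$.*

*Proof.* (a) Let $a=\sum_j\xi_j\mathbf 1_{J_j}$. If the cell $I_i$ lies in one $J_j$, then $N(a;I_i)=0$. Otherwise
$$N(a;I_i)^2\le\sum_{j:\,J_j\cap I_i\ne\emptyset}|\xi_j|^2 .$$
Each $J_j$ meets at most two cells that it does not contain. So $Q(a,P)\le\sqrt2\operatorname{cost}(a)$. Apply Minkowski's inequality to a decomposition of $f-\xi$ and take infima.

(b) For a step function, the indices $i$ with $r_i\in J_j$ are consecutive. Telescoping and the Cauchy–Schwarz inequality give the bound, which extends to $f$ by summation. For a step function and continuous $v$, the Riemann sums converge. The uniform bound extends this convergence to $f$.

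(c) Write $\ell=a+g$, where $a$ is a step function with $m$ pieces and $\|g\|_U\le\varepsilon$. If $P$ is fine enough, $a$ is nonconstant on at most $2m$ cells and has at most three pieces on each. On such a cell,
$$N(a;I_i)\le\sqrt2\operatorname{osc}_{I_i}a\le\sqrt2\big(\operatorname{osc}_{I_i}\ell+2N(g;I_i)\big).$$
By (a) and the uniform continuity of $\ell$,
$$\limsup_{|P|\to0}Q(\ell,P)\le(1+2\sqrt2)\sqrt2\,\varepsilon .$$
For the last assertion, note that every interval of length at most $\delta$ is a cell of a partition of mesh at most $\delta$. ∎

**Lemma 6.** *Let $\ell$ be continuous on $I$.*

*(a) If $\ell$ has modulus $\omega$, then $N(\ell;I)\le c|I|^{1/2}\Omega(|I|)$.*

*(b) For $1\le p<2$, $N(\ell;I)\le c_p[\ell]_{p,I}$.*

*(c) For $1/2<s\le1$, $N(\ell;I)\le c_s|I|^{s-1/2}|\ell|_{H^s(I)}$.*

Here $|\ell|^2_{H^s(I)}=\iint_{I\times I}|\ell(t)-\ell(r)|^2|t-r|^{-1-2s}\,dt\,dr$ for $s<1$, and $|\ell|^2_{H^1(I)}=\int_I|\ell'|^2$.

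*Proof.* Let $\ell_{(k)}$ be the step function of the means of $\ell$ on the dyadic subintervals $J$ of length $h_k=2^{-k}|I|$. Then $\ell-\ell_{(0)}=\sum_{k\ge0}a_k$ with $a_k=\ell_{(k+1)}-\ell_{(k)}$. Jensen's inequality gives
$$\operatorname{cost}(a_k)^2\le2h_k^{-2}\sum_J\iint_{J\times J}|\ell(t)-\ell(r)|^2\,dt\,dr .$$

In case (c), the right side is at most $2h_k^{2s-1}|\ell|_{H^s(I)}^2$, and we sum a geometric series.

In case (a), it is at most $2|I|\,\omega(h_k)^2/h_k$. Concavity gives $\omega(h_k)h_k^{-1/2}\le4\int_{h_k/2}^{h_k}\omega(t)t^{-3/2}dt$, and we sum over $k$.

For (b) we use the standard reparametrization [FV, Chapter 5]. One can write $\ell=g\circ\kappa$, where $\kappa:I\to[0,[\ell]_{p,I}^p]$ is continuous, nondecreasing and onto, and $g$ has modulus $h^{1/p}$. Composition with $\kappa$ maps step functions to step functions and does not increase cost. Now apply (a) to $g$. ∎

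## 4. Proof of Theorem 1

**Comparison.** Since $\psi$ is subadditive, $D(v;\cdot)$ is additive on adjacent intervals.

Let $v,w$ be admissible and take a partition of $[r,t]$. On each cell, write $\Delta$ for the increment and a bar for the mean of the two endpoint values. Since $K$ is convex,
$$\psi(\Delta v)+\psi(\Delta w)\ge\langle\bar\ell-A\bar w,\Delta v\rangle+\langle\bar\ell-A\bar v,\Delta w\rangle=\langle\bar\ell,\Delta(v+w)\rangle-\Delta\langle Av,w\rangle .$$
Summing and letting the mesh tend to zero, we obtain
$$D(v;[r,t])+D(w;[r,t])\ge\phi(v(t)-w(t))-\phi(v(r)-w(r)). \tag{8}$$
The choice $w=v$ shows that $D\ge0$. Thus $0\le D(v;I)\le\mathcal F(v)$.

If $\mathcal F(y)=0$, then $D(y;[r,t])=0$ for all $r<t$, and (3) follows. Conversely, (3) gives $\psi(y(t)-y(r))\le\int_r^t\langle\sigma,dy\rangle$, and summing over partitions gives $\mathcal F(y)\le0$. So the solutions are exactly the zeros of $\mathcal F$.

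Inequality (8) with $r=0$ and $w=y$ gives the estimate in (c). Uniqueness follows from $|Av|\le\|A\|^{1/2}\|v\|_A$ and, under (H2), from the fact that two solutions differ by elements of $C-C$.

**Coercivity.** Let $\mathcal F(v)<\infty$, so that the increments of $v$ lie in $C$. Since $\ell(r)-Av(r)\in K$,
$$\operatorname{Var}_\psi(v;[r,t])\ge\langle\ell(r)-Av(r),v(t)-v(r)\rangle .$$
Insert this in the definition of $D$, and use (7) and Lemma 5(b):
$$\begin{aligned}\phi(v(t)-v(r))&\le D(v;[r,t])+\int_r^t\langle\ell-\ell(r),dv\rangle\\&\le D(v;[r,t])+2N(\ell;[r,t])\,[v]_{2,[r,t]}.\end{aligned} \tag{9}$$
Sum (9) over a partition of $I$. Use (H1), the Cauchy–Schwarz inequality, Lemma 5(a) and $\sum_i[v]_{2,I_i}^2\le[v]_{2,I}^2$. Taking the supremum over partitions gives
$$\tfrac\alpha2[v]_{2,I}^2\le D(v;I)+2\sqrt2\,N(\ell;I)\,[v]_{2,I}. \tag{10}$$
Since $4\sqrt2<6$, this proves (b).

**Attainment.** Take partitions $P_k$ with $|P_k|\to0$ and solve (4) with $\theta=1$. Put $e^i=y^i-y^{i-1}$ and $\sigma^0=\ell(0)-Ay_0$. Let $y_k(t)=y^i$, where $t_i$ is the last node not exceeding $t$.

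All the $\sigma^j$ lie in $K$, so $\langle\sigma^i-\sigma^j,e^i\rangle\ge0$. For $j<m$ this gives
$$\begin{aligned}\phi(y^m-y^j)&\le\sum_{i=j+1}^m\langle A(y^i-y^j),e^i\rangle\le\sum_{i=j+1}^m\langle\ell(t_i)-\ell(t_j),e^i\rangle\\&\le2N(\ell;[t_j,t_m])\,[y_k]_{2,[t_j,t_m]} .\end{aligned}$$
The argument for (10), applied to partitions made of nodes, gives $[y_k]_{2,[t_j,t_m]}\le6N(\ell;[t_j,t_m])/\alpha$. So the $y_k$ are bounded in 2-variation, and
$$|y_k(t)-y_k(r)|\le6\,\nu\big(|t-r|+|P_k|\big)/\alpha .$$

By reflexivity, a diagonal argument and Lemma 5(c), a subsequence satisfies $y_k(t)\rightharpoonup y(t)$ for every $t$, with $y\in\mathcal V$. Since $K$ is weakly closed, $y$ is admissible.

Put $S_k(f)=\sum_i\langle f(t_i),e^i\rangle$. From $\psi(e^i)=\langle\sigma^i,e^i\rangle$ we get
$$\operatorname{Var}_\psi(y_k;[0,T])+\phi(y_k(T))-\phi(y_0)\le S_k(\ell). \tag{11}$$
Let $f=\xi\mathbf 1_J$, where $J$ has endpoints $r\le t$. Then $S_k(f)$ differs from $\langle\xi,y_k(t)-y_k(r)\rangle$ by at most two terms $\langle\xi,e^i\rangle$, and these tend to zero. Hence $S_k(f)\to\int_0^T\langle f,dy\rangle$ for every step function $f$. By the uniform bound in Lemma 5(b), the same holds for $f=\ell$.

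The left side of (11) is lower semicontinuous under pointwise weak convergence. Therefore $\mathcal F(y)\le0$, which completes the proof of (a). ∎

## 5. Proof of Theorem 2 for rough loads

Put
$$\varepsilon^i=y(t_i)-y^i,\quad a^i=y(t_i)-y(t_{i-1}),\quad e^i=y^i-y^{i-1},\quad d^i=a^i-e^i,$$
$$\ell^i_\theta=\theta\ell(t_i)+(1-\theta)\ell(t_{i-1}),\quad q^i=b^i-\ell^i_\theta,\quad z^i=\theta\sigma(t_i)+(1-\theta)\sigma(t_{i-1}).$$
Then $z^i\in K$, $d^i=\varepsilon^i-\varepsilon^{i-1}$, and
$$A\big(\theta\varepsilon^i+(1-\theta)\varepsilon^{i-1}\big)=\sigma^i-z^i-q^i.$$
Pair this equation with $d^i$. On the left, use the identity
$$\langle A(\theta u+(1-\theta)v),u-v\rangle=\phi(u)-\phi(v)+(2\theta-1)\phi(u-v). \tag{12}$$
On the right, (4) gives $\langle\sigma^i-z^i,e^i\rangle\ge0$, and (3) gives $\langle\sigma^i,a^i\rangle\le\int_{I_i}\langle\sigma,dy\rangle$. Summation yields
$$\phi(\varepsilon^m)+(2\theta-1)\sum_{i\le m}\phi(d^i)\le\sum_{i\le m}\big(R_i-\langle q^i,d^i\rangle\big), \tag{13}$$
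where
$$R_i:=\int_{I_i}\langle\sigma,dy\rangle-\langle z^i,a^i\rangle\ge0 .$$
The terms $R_i$ involve only the exact solution. This is why no stability estimate for the scheme and no condition on step ratios is needed.

Write $N_i=N(\ell;I_i)$. Theorem 1(b) and (9) give
$$[y]_{2,I_i}\le6N_i/\alpha,\qquad \phi(y(t)-y(r))\le12N_i^2/\alpha\quad(r,t\in I_i). \tag{14}$$
By (12), (7), Lemma 5(b) and (14),
$$R_i=\int_{I_i}\langle\ell-\ell^i_\theta,dy\rangle+(2\theta-1)\phi(a^i)\le24N_i^2/\alpha .$$

For the averaged scheme, $q^i=0$. For the sampled scheme, $|q^i|\le2N_i$ by (7). Since $a^i,e^i\in C$, (H1) gives
$$\sqrt\alpha\,|d^i|\le\|a^i\|_A+\|e^i\|_A\le\|d^i\|_A+2\|a^i\|_A .$$
Young's inequality and (14) then give
$$|\langle q^i,d^i\rangle|\le(2\theta-1)\phi(d^i)+\Big(\frac2{2\theta-1}+20\Big)\frac{N_i^2}\alpha .$$

In both cases, (13) implies $\sqrt\alpha\max_m\|\varepsilon^m\|_A\le c\,Q(\ell,P)$. Between nodes, (14) adds at most $5N_i$ to this bound. Together with Lemma 5(c), this proves (a).

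Part (b), and part (c) for $s\le1$, follow by squaring the bounds of Lemma 6 and summing over the cells. ∎

## 6. Proof of Theorem 2 for smoother loads

Assume (H2). We treat two cases together.

- In case (c) with $1<s<3/2$, put $\beta=s-1$ and $M=\alpha^{-1/2}\|\ell\|_{H^s}$.
- In case (d), put $\beta=1/2$ and $M=\alpha^{-1/2}(\|\ell'\|_\infty+\operatorname{Var}\ell')$.

We must show that $\max_t\|y-y_P\|_A\le cM\tau^{1/2+\beta}$.

The closure $H$ of the subspace $C-C$ is a Hilbert space for $(u,v)=\langle Au,v\rangle$. Denote its norm by $\|\cdot\|$. Define $\iota:Y^*\to H$ by $(\iota\xi,v)=\langle\xi,v\rangle$ for $v\in H$. Then $\|\iota\xi\|\le\alpha^{-1/2}|\xi|$.

Put $f=\iota\ell$ and $w=\iota\sigma$, and extend $f,w,y$ continuously by constants to $\mathbb R$. The solution is absolutely continuous and $y'+w'=f'$. By (1),
$$E(t,r):=(y'(t),w(t)-w(r))\ge0\quad\text{for a.e. }t\text{ and all }r. \tag{15}$$
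Dividing by $|t-r|$ and letting $r\to t$ from both sides gives $(y',w')=0$ a.e. Hence $\|y'\|^2+\|w'\|^2=\|f'\|^2$.

Put $G(\rho)=\int_{\mathbb R}E(t,t+\rho)\,dt\ge0$.

**Step 1: regularity.** We claim that for all $h>0$,
$$\|g(\cdot+h)-g\|_{L^2(\mathbb R;H)}\le cMh^\beta\quad\text{for }g\in\{f',w',y'\}, \tag{16}$$
$$\int_{-2h}^{2h}G(\rho)\,d\rho\le cM^2h^{2+2\beta}. \tag{17}$$

We test with one-sided time averages, in the spirit of [Sa]. For $\lambda>0$, let
$$B_\lambda g(t)=g(t)-\int_0^\infty\lambda e^{-\lambda\rho}g(t+\rho)\,d\rho .$$
Its Fourier multiplier $-i\zeta/(\lambda-i\zeta)$ has modulus $m_\lambda(\zeta)=|\zeta|(\lambda^2+\zeta^2)^{-1/2}$ and real part $m_\lambda^2$.

Integration by parts in $\rho$ and $(y',w')=0$ give
$$\int_0^\infty\lambda^2e^{-\lambda\rho}G(\rho)\,d\rho=\int(y',B_\lambda w')\,dt .$$
Substituting $y'=f'-w'$ and using Plancherel's theorem, we get
$$\int_0^\infty\lambda^2e^{-\lambda\rho}G(\rho)\,d\rho+\int m_\lambda^2\|\widehat{w'}\|^2d\zeta=\int(f',B_\lambda w')\,dt=:X_\lambda. \tag{18}$$
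We now show that $X_\lambda\le cM^2\lambda^{-2\beta}$.

In case (d), $f'$ has variation at most $2M$ on $\mathbb R$, so $\|f'(\cdot-\rho)-f'\|_{L^1}\le2M\rho$. Thus
$$X_\lambda\le\|B_\lambda^*f'\|_{L^1}\|w'\|_{L^\infty}\le2M^2/\lambda .$$

In case (c), extension by zero is bounded from $H^\beta(0,T;H)$ to $H^\beta(\mathbb R;H)$, because $\beta<1/2$ [LM, Chapter 1, §11]. So $\int|\zeta|^{2\beta}\|\widehat{f'}\|^2\le cM^2$. By (18),
$$\int m_\lambda^2\|\widehat{w'}\|^2\le X_\lambda\le\int m_\lambda\|\widehat{f'}\|\,\|\widehat{w'}\| . \tag{19}$$
Since $m_\lambda\asymp\min\{1,|\zeta|/\lambda\}$ and $0<2\beta<1$,
$$\int_0^Lm_\lambda(\zeta)^j\lambda^{2\beta-1}d\lambda\asymp\min\{|\zeta|,L\}^{2\beta}\qquad(j=1,2),$$
with constants depending only on $\beta$. Integrate (19) against $\lambda^{2\beta-1}d\lambda$ over $(0,L)$ and apply the Cauchy–Schwarz inequality. All the integrals are finite, and we obtain
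$$\int\min\{|\zeta|,L\}^{2\beta}\|\widehat{w'}\|^2\le cM^2 .$$
Let $L\to\infty$. Since $m_\lambda\le(|\zeta|/\lambda)^{2\beta}$, the right inequality in (19) now gives $X_\lambda\le cM^2\lambda^{-2\beta}$.

In both cases, take $\lambda=1/h$ in (18). Since $|e^{i\zeta h}-1|^2\le5m_{1/h}(\zeta)^2$, we get (16) for $w'$. It holds for $f'$ by hypothesis, and hence for $y'$.

We also get $\int_0^{2h}G\le cM^2h^{2+2\beta}$. For negative shifts, $(y',w')=0$ gives
$$\begin{aligned}G(-\rho)-G(\rho)&=\int_0^\rho\!\!\int\big(y'(t),w'(t+u)+w'(t-u)\big)\,dt\,du\\&=-\int_0^\rho\!\!\int\big(y'(t+u)-y'(t),\,w'(t+u)-w'(t)\big)\,dt\,du .\end{aligned}$$
By (16), this is at most $cM^2\rho^{1+2\beta}$. This proves (17).

**Step 2: from averages to prescribed nodes.** Let $x_j$ be finitely many points at mutual distance at least $h/2$, and let $J_j=[x_j-h,x_j+h]$. We claim that
$$\sum_j\int_{J_j}E(t,x_j)\,dt\le cM^2h^{1+2\beta}. \tag{20}$$

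Each point lies in at most five of the $J_j$. Let $h_k=2^{-k}h$. Let $w_{j,k}$ be the mean of $w$ on $J_{j,k}=[x_j-h_k,x_j+h_k]$, and let $v_j$ be the mean of $y'$ on $J_j$. Since $w_{j,k}\to w(x_j)$ as $k\to\infty$,
$$\int_{J_j}E(t,x_j)\,dt=\frac1{2h}\iint_{J_j\times J_j}E+2h\sum_{k\ge1}(v_j,w_{j,k-1}-w_{j,k}).$$
By (17), the first terms sum over $j$ to at most $cM^2h^{1+2\beta}$.

For the other terms, put
$$\delta_\rho w(t)=\tfrac12\big(w(t+\rho)+w(t-\rho)\big)-w(t)=\tfrac12\int_0^\rho\big(w'(t+u)-w'(t+u-\rho)\big)du .$$
By (16), $\|\delta_\rho w\|_{L^2}\le cM\rho^{1+\beta}$. By (15), $(y',\delta_\rho w)\le0$ a.e.

The difference $w_{j,k-1}-w_{j,k}$ is the mean of $\delta_{h_k}w$ on $J_{j,k}$. Therefore
$$(v_j,w_{j,k-1}-w_{j,k})\le\frac1{2h_k}\int_{J_{j,k}}(v_j-y',\delta_{h_k}w)\le\frac{\|y'-v_j\|_{L^2(J_j)}\|\delta_{h_k}w\|_{L^2(J_j)}}{2h_k}.$$
Also, by (16),
$$\sum_j\|y'-v_j\|^2_{L^2(J_j)}=\frac1{4h}\sum_j\iint_{J_j\times J_j}\|y'(t)-y'(r)\|^2\,dt\,dr\le cM^2h^{2\beta}.$$
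The Cauchy–Schwarz inequality in $j$ gives
$$2h\sum_j(v_j,w_{j,k-1}-w_{j,k})\le cM^2h^{1+2\beta}2^{-k\beta}.$$
Summing over $k$ proves (20).

**Step 3: conclusion.** We have
$$R_i=\theta\int_{I_i}E(t,t_i)\,dt+(1-\theta)\int_{I_i}E(t,t_{i-1})\,dt .$$
For $h=2^{-m}\tau$, consider the cells with $h/2<|I_i|\le h$. Their right endpoints are $h/2$-separated, and so are their left endpoints. Since $E\ge0$, we may apply (20) to both families. Summing over $m\ge0$ gives
$$\sum_iR_i\le cM^2\tau^{1+2\beta}.$$

Let $\Pi$ denote piecewise affine interpolation on $P$. For $g\in\{f,y\}$, (16) gives
$$\sum_i\max_{I_i}\|g-\Pi g\|^2\le\frac12\sum_i\iint_{I_i\times I_i}\|g'(t)-g'(r)\|^2\,dt\,dr\le cM^2\tau^{1+2\beta}. \tag{21}$$
For the sampled scheme, $\iota q^i$ is a value of $f-\Pi f$ on $I_i$, and
$$|\langle q^i,d^i\rangle|\le(2\theta-1)\phi(d^i)+\frac{\|\iota q^i\|^2}{4\theta-2}.$$
Thus (13) gives $\max_m\|\varepsilon^m\|\le cM\tau^{1/2+\beta}$ for both schemes. Estimate (21) with $g=y$ controls the error between nodes. ∎

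## 7. Proof of Theorem 3

Fix a partition $P$. Let $w_k^i$ and $w^i$ be Euler iterates on $P$ for the $k$-th data and for the limit data. Compare each discrete trajectory with an exact solution for its own data. Theorem 2(a) gives
$$\max_t\|y_{k,P_k}-y\|_A\le\frac c{\sqrt\alpha}\big(Q(\ell_k,P_k)+Q(\ell_k,P)+Q(\ell,P)\big)+\max_i\|w_k^i-w^i\|_A .$$
By (5) and Lemma 5(c), it suffices to show that the last term tends to zero for fixed $P$. We use induction on $i$. The case $i=0$ holds by assumption.

If the claim holds for $i-1$, then
$$g_k:=\ell_k(t_i)-Aw_k^{i-1}\to g:=\ell(t_i)-Aw^{i-1}\quad\text{strongly in }Y^*.$$
The increments $e_k=w_k^i-w_k^{i-1}$ and $e=w^i-w^{i-1}$ satisfy $g_k-Ae_k\in\partial\psi_k(e_k)$ and $g-Ae\in\partial\psi(e)$. By (H1), $\alpha|e_k|\le|g_k|$.

Let $\tilde e_k\to e$ be a recovery sequence. The subdifferential inequality gives
$$\|\tilde e_k-e_k\|_A^2\le\psi_k(\tilde e_k)-\psi_k(e_k)+\langle g_k-A\tilde e_k,e_k-\tilde e_k\rangle .$$
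Every subsequence has a further subsequence with $e_k\rightharpoonup\bar e$. Along it, the upper limit of the right side is at most
$$\psi(e)-\psi(\bar e)+\langle g-Ae,\bar e-e\rangle\le0.$$
Hence $\|e_k-e\|_A\to0$, which closes the induction.

If every $\psi_k$ satisfies (H2), then so does $\psi$, by recovery sequences. The three discretization errors, and $\tilde e_k-e_k$ for large $k$, lie in $C-C$ or in $\operatorname{dom}\psi_k-\operatorname{dom}\psi_k$. The same argument therefore works in the norm of $Y$. ∎

## 8. Proof of Theorem 4

The counterexamples are tall, narrow stress peaks that travel through the body. Such a peak is small in $L^2$, but it leaves plastic strain at every point it passes.

The next lemma is a quantitative form of the classical criterion, going back to Ul'yanov and Andrienko, for an $L^2$ modulus of continuity to force boundedness. The choice of scales is Oskolkov's.

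**Lemma 7.** *Let $\delta>0$ and $0<L<\Omega(\delta)/8$. There is a Lipschitz function $W\ge0$ on $\mathbb R$, supported in $[-\delta,\delta]$, with*
$$W(0)\ge L,\qquad\|W\|_{L^2}\le2\omega(\delta),\qquad\|W(\cdot+h)-W\|_{L^2}\le8\omega(h)\quad(h>0).$$

*Proof.* Put $h_0=\delta$. Let $h_{k+1}$ be the largest $h\in(0,h_k)$ such that
$$\omega(h)\le\tfrac12\omega(h_k)\quad\text{and}\quad\omega(h)/h\ge2\omega(h_k)/h_k .$$
Stop if there is no such $h$. Put $\gamma_k=\omega(h_k)h_k^{-1/2}$.

If $h_{k+1}$ exists, then $h_{k+1}\le h_k/4$, and one of the two inequalities is an equality. Recall that $\omega(t)/t$ is nonincreasing. So on $[h_{k+1},h_k]$ we have either $\omega(t)\le2\omega(h_{k+1})$ throughout, or $\omega(t)\le2t\,\omega(h_k)/h_k$ throughout. Hence
$$\int_{h_{k+1}}^{h_k}\omega(t)t^{-3/2}dt\le4\max\{\gamma_k,\gamma_{k+1}\}.$$
If the construction stops at $k$, then $\omega(t)\le2t\,\omega(h_k)/h_k$ on $(0,h_k)$, and so $\Omega(h_k)\le4\gamma_k$. In all cases $\Omega(\delta)\le8\sum_k\gamma_k$.

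Choose a finite $m$ with $\sum_{k\le m}\gamma_k\ge L$, and set
$$W(x)=\sum_{k\le m}\gamma_k\,(1-|x|/h_k)_+ .$$
The $k$-th term has $L^2$ norm at most $\omega(h_k)$, so $\|W\|_{L^2}\le2\omega(\delta)$. Its derivative has $L^2$ norm at most $2\omega(h_k)/h_k$. Summing two geometric series gives
$$\|W(\cdot+h)-W\|_{L^2}\le2\sum_{h_k\le h}\omega(h_k)+2h\sum_{h_k>h}\frac{\omega(h_k)}{h_k}\le8\omega(h).\qquad∎$$

For a load that is Lipschitz in $(t,x)$, the solution of (6) satisfies $\ell-y\in\operatorname{Sign}(\partial_ty)$ almost everywhere. So, for a.e. $x$, we have $|\ell-y|\le1$ at all times, and $y(\cdot,x)$ is nondecreasing while $y<\ell+1$. It follows that if $\ell(\cdot,x)\ge m$ on $[r,t]$, then
$$y(t,x)\ge\min\Big\{m+1,\ \max_{[r,t]}\ell(\cdot,x)-1\Big\}. \tag{22}$$

**Proof of (a).** Let $r_j=1-2^{-j}$ and $d_j=r_{j+1}-r_j$ for $j\ge0$. Lemma 7 with $\delta=1$ gives functions $W_j$ with $W_j(0)\ge96/d_j$. Set $\ell(1)=0$ and
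$$\ell(t,x)=(-1)^j\frac{d_j}{48}\,W_j\Big(x+1-\frac{3(t-r_j)}{d_j}\Big)\qquad(r_j\le t\le r_{j+1}).$$
This load vanishes at every $r_j$. On the $j$-th block, its increments over a time $h$ have norm at most
$$\frac{d_j}6\,\omega(3h/d_j)\le\frac12\,\omega(h).$$
Hence $\ell$ has modulus $\omega$ on $[0,1]$. It is Lipschitz on each $[0,t]$ with $t<1$.

On an even block, $\ell\ge0$ and $\max_t\ell(t,x)\ge2$ for every $x$. By (22), $y(r_{j+1})\ge1$ a.e. By symmetry, $y(r_{j+1})\le-1$ a.e. when $j$ is odd. So $y(t)$ has no weak limit as $t\uparrow1$.

**Proof of (b).** Let $\Sigma$ consist of $0$ and the given times. Put $\delta=1/(8n)$ and $\eta(t)=\min\{1,\operatorname{dist}(t,\Sigma)/\delta\}$. Then $\eta=1$ on a subset of $(0,1)$ of measure at least $1/2$.

Take $W$ from Lemma 7 with $L=\Omega(\delta)/16$, and set
$$\ell(t,x)=1+\tfrac1{10}\,\eta(t)\,W(x-t).$$
This load equals $1$ on $\Sigma$. Its increments over a time $h$ have norm at most
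$$\tfrac1{10}\big(2\omega(\delta)\min\{1,h/\delta\}+8\omega(h)\big)\le\omega(h).$$
If $\eta(x)=1$, then $\ell(x,x)\ge1+L/10$, and (22) gives $y(1,x)\ge\min\{2,L/10\}$. Finally, $\omega(8t)\le8\omega(t)$ implies $\Omega(1/n)\le\sqrt8\,\Omega(\delta)$. This proves (b).

**Proof of (c).** Keep $\Sigma$ and $\delta$. Let $\eta$ now be the mollification, at scale $\delta/4$, of the indicator function of $\{\operatorname{dist}(\cdot,\Sigma)>\delta/2\}$. Fix a smooth $\chi\ge0$ supported in $[-1,1]$ with $\chi(0)=1$, and put
$$g(t,x)=\delta^{s-1/2}\,\eta(t)\,\chi\big((x-t)/\delta\big).$$
Then $\|\partial_t^jg(t)\|_{L^2}\le c\,\delta^{s-j}$ for $j=0,1,2$. Interpolation between $L^2$ and $H^2$ gives $\|g\|_{H^s}\le\kappa_s$, with $\kappa_s$ independent of $n$.

Take $\ell=1+g/\kappa_s$. By (22), $y(1,x)\ge\min\{2,\delta^{s-1/2}/\kappa_s\}$ on a set of measure at least $1/2$. ∎

**Realization in von Mises plasticity.** Take the body $(0,1)^3$, clamped on $\{x_1=0\}$, with an isotropic elasticity tensor $\mathbb C$ of shear modulus $\mu$. For a displacement $u\in H^1$ and a deviatoric plastic strain $\mathsf p\in L^2$, let
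$$\phi(u,\mathsf p)=\tfrac12\int\Big(\mathbb C(\nabla^{\rm sym}u-\mathsf p):(\nabla^{\rm sym}u-\mathsf p)+|\mathsf p|^2\Big),\qquad\psi(u,\mathsf p)=\int|\mathsf p| .$$
Condition (H2) holds by Korn's inequality.

Let $S=(e_1\otimes e_2+e_2\otimes e_1)/\sqrt2$, and let $y$ be the classical solution of (6) for a load $\ell$. Apply to the body the generalized load
$$(v,\mathsf q)\mapsto\int\ell(t,x_1)\,S:\nabla^{\rm sym}v ,$$
which depends linearly and boundedly on $\ell(t)\in L^2(0,1)$. Set
$$\mathsf p=y(t,x_1)\,S,\qquad u=\sqrt2\,e_2\int_0^{x_1}\Big(y+\frac\ell{2\mu}\Big)(t,x)\,dx .$$
The stress is $\mathbb C(\nabla^{\rm sym}u-\mathsf p)=\ell S$, so equilibrium holds. The flow rule $(\ell-y)S\in\partial|\cdot|(\partial_ty\,S)$ is exactly the inclusion for (6). Hence $(u,\mathsf p)$ is the three-dimensional solution, and the conclusions of Theorem 4 hold for this body, with different constants.
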